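\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Bp}{B\mathbb Z/p}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\BA}{B_{\mathcal A}}
\newcommand{\EA}{E_{\mathcal A}}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Prim}{Pr}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Cellularization and infinite groups]
{Cellular approximations of the classifying spaces of infinite discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

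\begin{abstract}
For a nontrivial finite $p$-group $K$ we determine the $BK$-cellularization of
$BG$ for a class of discrete groups that contains all locally finite groups and
all groups of finite virtual cohomological dimension. It is the homotopy fiber
of the map from $BG$ to the nerve of an orbit category. This extends a theorem
of Flores and Foote on finite groups. We also show that the description fails
for arbitrary discrete groups.
\end{abstract}

\maketitle

\section{Introduction}

Given a pointed space $W$, the $W$-cellular spaces are those that can be
assembled from $W$ by repeated pointed homotopy colimits. Every pointed space
$X$ has a best approximation $\CW_WX\to X$ by such a space
(\cite{Far95}, \cite{Cha96}). When $W$ is the classifying space of a finite
$p$-group and $X=BG$, this approximation measures how much of $BG$ is accounted
for by the $p$-subgroups of $G$ and their fusion.

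For finite $G$ and $W=\Bp$ the answer is due to Flores and Foote \cite{FF11}.
Suppose that $G$ is generated by elements of order $p$, and let $A$ be the
smallest strongly closed subgroup of a Sylow $p$-subgroup $S$ that contains
$\Omega_1(S)$. Let $\overline G$ be the quotient of $G$ by the largest normal
subgroup having a Sylow $p$-subgroup inside $A$. They prove that $\CW_{\Bp}BG$
is the homotopy fiber of a map
\begin{equation}\label{FF}
BG\longrightarrow B(N_{\overline G}(\overline A)/\overline A)^\wedge_p\times
\prod_{q\ne p}BG^\wedge_q ,
\end{equation}
and they propose infinite groups as a next object of study.

Formula \eqref{FF} does not make sense for a general infinite group, whose
Sylow subgroups need not be conjugate. We replace $A$ by a \emph{strongly
closed subset} $\A$ of $G$: a conjugation invariant set of $p$-elements that
meets every finite $p$-subgroup in a subgroup. We replace the base of
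\eqref{FF} by the nerve $\BA G$ of the category of orbits $G/P$, where $P$ runs
over the finite subgroups contained in $\A$. Our first main result, proved as
Theorem~\ref{main}, is the following.

\bigskip
\noindent{\bf Theorem A.} {\it Let $K$ be a nontrivial finite $p$-group, let
$G$ be a discrete group, and let $\A$ be the smallest strongly closed subset of
$G$ that contains the images of all homomorphisms $K\to G$. Assume that $G$ has
a locally finite normal subgroup $N$ such that
\begin{itemize}
\item[(a)] $G/N$ acts with locally finite stabilizers on a finite-dimensional,
mod $p$ acyclic simplicial complex, and
\item[(b)] the elementary abelian $p$-subgroups of $G/N$ have bounded rank.
\end{itemize}
Then there is a fibration sequence
$$\CW_{BK}BG\longrightarrow BG\longrightarrow \BA G .$$}

Taking $N=G$, the theorem applies to \emph{every} locally finite group, with no
restriction on cardinality, rank or cohomology. Taking $N=1$, it applies to
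hyperbolic groups, to CAT(0) groups, and to groups of finite virtual
cohomological dimension, such as arithmetic groups, mapping class groups and
$\mathrm{Out}(F_n)$. It also covers all elementary amenable groups of finite
Hirsch length, since these have finite virtual cohomological dimension modulo a
locally finite normal subgroup \cite{Weh95}. For finite $G$ and $K=\Z/p$ it
gives back \eqref{FF}.

One would like the same statement for all discrete groups. Our second result,
proved in Section~\ref{examples}, shows that this is false, and that neither
(a) nor (b) can be omitted.

\bigskip
\noindent{\bf Theorem B.} {\it Let $p$ be any prime and $K=\Z/p$. Each of the
following classes contains a group $G$, generated by elements of order $p$, for
which $\CW_{\Bp}BG$ is not equivalent to the homotopy fiber of $BG\to\BA G$:
\begin{itemize}
\item[(1)] the groups whose finite subgroups have order at most $p$;
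\item[(2)] the groups that act with finite stabilizers on a contractible
$2$-dimensional complex.
\end{itemize}}
\bigskip

The main point in Theorem A is that $\BA G$ is $\Sigma\Bp$-null. This cannot be
deduced from the finite case by passing to a limit, because a filtered colimit
of $\Sigma\Bp$-null spaces need not be $\Sigma\Bp$-null. Lannes' theorems on
mapping spaces do not apply directly either, since $\BA G$ is usually not of
finite type. We work instead with a numerical bound on Steenrod operations,
which does pass to filtered colimits and which suffices for Miller's proof of
the Sullivan conjecture. For finite-dimensional actions, the bound comes from
Symonds' theorem on $p$-groups of bounded rank. For locally finite groups, we
use the classification of strongly closed subgroups to show that a single
bound, depending only on $p$, serves for all finite groups generated by a
strongly closed subset. The classification is needed only when $N\ne1$.

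Section~2 reviews earlier work and states the results that we quote. Section~3
reduces the problem to a nullity statement and gives a criterion for nullity.
Section~4 contains the proof of Theorem~A, and Section~5 contains examples and
the proof of Theorem~B.

\subsection{Definitions}

A connected space $Y$ is \emph{$W$-null} if $\map_*(W,Y)$ is weakly
contractible, and $\mathbf P_W$ is the associated nullification functor. The
\emph{sectional rank} of a finite $p$-group is the least $r$ such that every
subgroup is generated by $r$ elements.

Strongly closed subsets are closed under intersection, so there is a smallest
one, $\A_K(G)$, containing the images of all homomorphisms $K\to G$. If $G$ is
finite with Sylow $p$-subgroup $S$, then $\A\mapsto\A\cap S$ is a bijection
from strongly closed subsets to strongly closed subgroups of $S$.

An \emph{$\A$-subgroup} is a finite subgroup contained in $\A$. Let $\EA G$ be
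a $G$-CW complex whose isotropy groups are $\A$-subgroups, and in which every
$\A$-subgroup has contractible fixed set. It is unique up to $G$-homotopy
equivalence. One model is $\hocolim G/P$, taken over the orbit category of
$\A$-subgroups, so $\BA G\simeq\EA G/G$. The map $EG\to\EA G$ induces
$BG\to\BA G$. For a subgroup $G'\le G$ we write $\BA G'$ for
$B_{\A\cap G'}G'\simeq\EA G/G'$.

We use the following standard facts freely.
\begin{itemize}
\item The fundamental group of $\BA G$ is $G/\gp\A$, and its universal cover is
$\BA\gp\A$.
\item The construction commutes with finite products and with directed unions
of pairs $(G,\A)$. For unions, use the functorial model of $\EA G$ whose set of
$n$-simplices is $(\coprod_PG/P)^{n+1}$.
\item If $\A$ is a locally finite subgroup, then $\BA G\simeq B(G/\A)$.
\item The map $BG\to\BA G$ is a $\Z[1/p]$-homology equivalence.
\end{itemize}

\subsection{Specific notation}

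Throughout, $p$ is a prime, $K$ is a nontrivial finite $p$-group, and $\A$ is a
strongly closed subset of the group under discussion. Homology and cohomology
have coefficients in $\F_p$ unless stated otherwise. A \emph{$p$-equivalence}
is a map inducing an isomorphism in mod $p$ homology, and $X^\wedge_p$ is the
Bousfield--Kan completion. ``Module'' means module over the Steenrod algebra,
which acts on the right in homology and on the left in cohomology.

\section{Previous results}

The theorem of \cite{FF11} completed the work of Flores \cite{Flo07} and
Flores--Scherer \cite{FS07} on finite groups. Later papers treat compact Lie
groups \cite{CF15}, saturated fusion systems \cite{CCG} and $p$-local compact
groups \cite{CFG}. They give criteria for cellularity, and compute the
approximation under further assumptions. Among infinite discrete groups,
nilpotent groups are treated in \cite{CCS07}, and Flores and Muro \cite{FM}
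study the related cellularization with respect to a Moore space. The idea of
comparing $BG$ with an orbit space comes from \cite{Flo05}, where the
classifying space for proper bundles is described as a nullification of $BG$.

Our starting point, as in most of these papers, is Chach\'olski's fibration.

\begin{theorem}[{\cite[20.3]{Cha96}}]\label{chach}
Let $W$ and $X$ be pointed connected spaces, and let $C$ be the homotopy
cofiber of the evaluation map $\bigvee_{[W,X]_*}W\to X$. Then $\CW_WX$ is the
homotopy fiber of $X\to\mathbf P_{\Sigma W}C$.
\end{theorem}

The space $BK$ is $\Bp$-acyclic, and $\Bp$ is $BK$-cellular; see \cite{CCG}
for both facts. So a space is $\Sigma BK$-null if and only if it is
$\Sigma\Bp$-null. For such a connected space $Y$ and any finite $p$-group $P$,
the component $\map(BP,Y)_0$ of the constant maps is therefore equivalent to
$Y$. The Zabrodsky Lemma \cite[Proposition 3.5]{Dwy96} then gives the
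following.

\begin{lemma}\label{zab}
Let $Y$ be connected and $\Sigma\Bp$-null, and let $R$ be a normal subgroup of
a finite $p$-group $P$. Then $\map(B(P/R),Y)\to\map(BP,Y)$ is an equivalence
onto the components of the maps that are null-homotopic on $BR$.
\end{lemma}

We need three ingredients of Miller's proof of the Sullivan conjecture. None of
them has a finite type hypothesis. Let $\mathbf{CA}$ be the category of
connected unstable coalgebras, and $\Prim$ the functor of primitives. It takes
values in the abelian category $\mathbf V$ of \cite{Mil85}, which consists of
the right modules satisfying a strict instability condition.

\begin{theorem}[{\cite[\S\S1--2]{Mil84}, \cite{Mil85}}]\label{miller}
Let $Z$ be a connected nilpotent space and $C=\tilde H_*Z$. Put
$J_n=\tilde H_*(\Sigma^n\Bp)$.
\begin{itemize}
\item[(1)] The map $\map_*(\Bp,Z)\to\map_*(\Bp,Z^\wedge_p)$ is a weak
equivalence. These spaces are weakly contractible if
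$\Ext^s_{\mathbf{CA}}(J_n,C)=0$ for all $n\ge s\ge0$.
\item[(2)] For $n\ge1$ there is a convergent spectral sequence
$$\Ext^s_{\mathbf V}(J_n,R^t\Prim C)\Longrightarrow
\Ext^{s+t}_{\mathbf{CA}}(J_n,C).$$
\item[(3)] If $M\in\mathbf V$ vanishes in large degrees, then
$\Ext^s_{\mathbf V}(J_n,M)=0$ for all $n\ge1$ and $s\ge0$.
\end{itemize}
\end{theorem}

Lannes' functor $T=T_{\Z/p}$ on unstable modules is exact, and commutes with
direct sums and with suspension. It splits naturally as
$T=\mathrm{id}\oplus\overline T$. A module $M$ is locally finite (each element
generates a finite submodule) if and only if $\overline TM=0$. If $P$ is a
finite $p$-group, then $TH^*BP$ is a finite product of cohomologies of
centralizers, so it has finite type. See \cite{Lan92} and
\cite[Chapters 3 and 6]{Sch94}.

\begin{theorem}[{Symonds \cite[Theorem 1.1]{Sym}}]\label{symonds}
For fixed $p$ and $r$, the algebras $H^*BP$, where $P$ is a finite $p$-group of
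sectional rank at most $r$, fall into finitely many isomorphism classes.
\end{theorem}

They also fall into finitely many classes as unstable modules, because an
unstable algebra structure is determined by finitely many operations on
finitely many generators.

A bound $r$ on the ranks of the elementary abelian subgroups of a finite
$p$-group bounds its sectional rank. Indeed, a maximal abelian normal subgroup
is self-centralizing of rank at most $r$, and its $p$-groups of automorphisms
have sectional rank bounded in terms of $r$ \cite{Ros65}.

Finally, we state the classification of strongly closed subgroups in the form
that we use.

\begin{theorem}[{\cite{Foo97}, \cite[Theorems 1.1 and 1.2]{FF09}}]\label{class}
Let $F$ be a finite group generated by $\A$. Let $O$ be the largest normal
subgroup of $F$ whose $p$-elements all lie in $\A$, and let bars denote images
in $F/O$. If $O\ne F$, then $\overline F$ has a normal subgroup
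$L=L_1\times\dots\times L_k$, with $k\ge1$ and each $L_i$ nonabelian simple,
such that:
\begin{itemize}
\item every $p$-element of $\overline F/L$ lies in the image of $\A$;
\item $\overline\A\cap L=\prod_i\A_i$, where $\A_i=\overline\A\cap L_i\ne\{1\}$.
\end{itemize}
Each pair $(L_i,\A_i)$ is of one of the following types.
\begin{itemize}
\item[(i)] $p$ is odd, and $L_i$ is of Lie type in characteristic different
from $p$, with abelian Sylow $p$-subgroups.
\item[(ii)] $L_i$ is $U_3(p^n)$, or $Sz(2^n)$ with $p=2$, or ${}^2G_2(3^n)$
with $p=3$. The set $\A_i$ meets a Sylow $p$-subgroup in its center or, in the
last case, possibly in its commutator subgroup.
\item[(iii)] $p=3$ and $L_i=G_2(q)$ with $3\nmid q$.
\item[(iv)] $L_i$ is sporadic.
\end{itemize}
\end{theorem}

In the notation of \cite{FF09}, $\overline F=L(D\rtimes A_F)$ and
$\overline A=(A_1\times\dots\times A_k)A_F$, where $D$ has order prime to $p$
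and $A_F$ acts by field automorphisms. The two itemized properties of $L$ are
read off from this.

\section{Maps from classifying spaces and tame spaces}

We first reduce the computation of $\CW_{BK}BG$ to a question about $\BA G$.
The next lemma is essentially known; it uses Notbohm's kernel \cite{Not94} and
the argument of \cite[Proposition 2.4]{CCS07}.

\begin{lemma}\label{kernel}
Let $Y$ be connected and $\Sigma\Bp$-null, and let $f\colon BG\to Y$ be a map.
Let $\ker f$ be the set of $p$-elements $x$ such that $f$ is null-homotopic on
$B\gp x$. Then $\ker f$ is strongly closed. If $P$ is a finite $p$-group and
$\varphi\colon P\to G$ is a homomorphism, then $f\circ B\varphi$ is
null-homotopic if and only if $\varphi(P)\subseteq\ker f$.
\end{lemma}

\begin{proof}
The set $\ker f$ is conjugation invariant. By Lemma~\ref{zab},
$f\circ B\varphi$ is null-homotopic if and only if $f|B\varphi(P)$ is. So it
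suffices to show that $f|BP$ is null-homotopic whenever $P\le G$ is a finite
$p$-group generated by elements of $\ker f$.

We use induction on $|P|$. Take a minimal generating set $x_1,\dots,x_k$ of $P$
inside $\ker f$, and let $R$ be the normal closure of $x_1,\dots,x_{k-1}$ in
$P$. Then $R<P$, so $f|BR$ is null-homotopic and $f|BP$ factors through a map
$g\colon B(P/R)\to Y$. The homomorphism $\gp{x_k}\to P/R$ is onto, and $g$
becomes null-homotopic on $B\gp{x_k}$. By Lemma~\ref{zab}, $g$ is
null-homotopic.
\end{proof}

\begin{proposition}\label{reduction}
Let $G$ be any discrete group and $\A=\A_K(G)$. Then $\CW_{BK}BG$ is the
homotopy fiber of $BG\to\BA G\to\mathbf P_{\Sigma\Bp}\BA G$.
\end{proposition}

\begin{proof}
Let $Y$ be connected and $\Sigma\Bp$-null. Let $\mathcal M\subseteq\map_*(BG,Y)$
be the union of the components of the maps $f$ with $\A\subseteq\ker f$.

By Lemma~\ref{kernel} and the minimality of $\A$, a map $f$ lies in
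$\mathcal M$ if and only if $f\circ B\varphi$ is null-homotopic for every
$\varphi\colon K\to G$. The space $\map_*(BK,Y)_0$ is weakly contractible.
Hence the cofiber $C$ of Theorem~\ref{chach}, for $W=BK$ and $X=BG$, satisfies
$\map_*(C,Y)\simeq\mathcal M$.

On the other hand, $BG\simeq(EG\times\EA G)/G\simeq\hocolim EG/P$, over the
orbit category of $\A$-subgroups. The map $BG\to\BA G$ collapses each $EG/P$ to
a point. Since $Y\simeq\map(EG/P,Y)_0$, the space $\map(\BA G,Y)$ is equivalent
to the space of maps $BG\to Y$ that are null-homotopic on every such $BP$. By
Lemma~\ref{kernel}, $\map_*(\BA G,Y)\simeq\mathcal M$.

So $\mathbf P_{\Sigma BK}C$ and $\mathbf P_{\Sigma\Bp}\BA G$ have the same
universal property under $BG$, and Theorem~\ref{chach} applies.
\end{proof}

We now set up a criterion for nullity. Let $\delta\colon\mathbb N\to\mathbb N$
be a function. A right module $M$ is \emph{$\delta$-tame} if every Steenrod
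operation $M_m\to M_n$ with $m>\delta(n)$ is zero. For left modules we ask the
same of the operations $M^n\to M^m$, so that a module is $\delta$-tame if and
only if its dual is. \emph{Tame} means $\delta$-tame for some $\delta$.

In an unstable module the degree zero part splits off. So we may, and always
will, replace $\delta$ by a function with $\delta(0)=0$ and
$\delta(a)+\delta(b)\le\delta(a+b)$. The $\delta$-tame modules are then closed
under subquotients, direct sums, filtered colimits and, by the Cartan formula,
tensor products.

\begin{lemma}\label{products}
The members of a class of unstable left modules are $\delta$-tame for a common
$\delta$ if and only if $\prod_iM_i$ is locally finite for every sequence
$(M_i)$ in the class, repetitions allowed. In particular, an unstable module
that is an extension of two tame modules is tame.
\end{lemma}

\begin{proof}
A product of $\delta$-tame modules is $\delta$-tame, hence locally finite. If
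there is no common $\delta$, then for some $n$ there are elements
$x_i\in M_i^n$ on which operations of arbitrarily large degree act
nontrivially. The element $(x_i)$ then generates an infinite submodule of the
product. The last assertion follows because products are exact and locally
finite unstable modules are closed under extensions.
\end{proof}

Call a connected space $X$ \emph{$\delta$-tame} if the unstable module
$$\bigoplus_{s\ge0}\Cotor_s^{H_*X}(\F_p,\F_p),$$
graded by internal degree, is $\delta$-tame. Here $\Cotor$ is the cohomology of
the cobar complex $s\mapsto H_*(X^s)$. This property is invariant under
$p$-equivalences. For fixed $\delta$ it is preserved by filtered homotopy
colimits and, by the K\"unneth theorem, by finite products.

For spaces of finite type, results like the next one go back to
Lannes--Schwartz \cite{LS86} and Dwyer--Wilkerson \cite{DW90}. The uniform
bound takes the place of finite type.

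\begin{proposition}\label{criterion}
A simply connected tame space $X$ is $\Sigma\Bp$-null.
\end{proposition}

\begin{proof}
Put $Z=\Omega X$ and $C=\tilde H_*Z$. We must show that the connected nilpotent
space $Z$ is $\Bp$-null.

The Eilenberg--Moore spectral sequence in homology converges strongly, and is a
spectral sequence of modules \cite{Rec70}. So $H_*Z$ has a decreasing
filtration by submodules $F^s$, with $F^s/F^{s+1}$ a subquotient of
$\Sigma^{-s}\Cotor_s$. As $X$ is simply connected, $F^s$ vanishes in degrees
less than $s$. By Lemma~\ref{products}, applied to duals, each $H_*Z/F^s$ is
tame. Taking $s=n+1$ bounds the operations that land in degree $n$. Thus $C$ is
$\delta$-tame for some $\delta$.

Next we show that $R^t\Prim C$ is $\delta$-tame. By definition it is the
cohomology of $\Prim\mathsf G^\bullet C$, where $\mathsf G^\bullet C$ is the
canonical resolution by cofree unstable coalgebras. For a positively graded
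module $M$, let $\mathsf S(M)=\bigoplus_{m\ge1}(M^{\otimes m})^{\Sigma_m}$ be
the cofree cocommutative coalgebra, with the diagonal action. Let
$\mathsf S^\bullet$ be the associated resolution, so that $\Prim\mathsf S^tC$
is the $t$-fold iterate $\mathsf S\cdots\mathsf S(C)$. Following Miller,
consider the maps of complexes of modules
$$\Prim\mathsf G^\bullet C\longrightarrow
\mathrm{Tot}\,\Prim\mathsf S^\bullet\mathsf G^\bullet C
\longleftarrow\Prim\mathsf S^\bullet C .$$
The first is a quasi-isomorphism because each $\mathsf G^sC$ is cofree as a
coalgebra. The second is one because $\Prim\mathsf S^t$ depends only on the
underlying graded vector space, and $C\to\mathsf G^\bullet C$ has a linear
cosimplicial contraction. Since $\mathsf S$ preserves $\delta$-tameness,
$R^t\Prim C$ is $\delta$-tame.

Now let $M\in\mathbf V$ be tame, and let $M_{(k)}$ be its quotient by the
submodule generated by the elements of degree greater than $k$. Each $M_{(k)}$
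vanishes in large degrees. By tameness, in any given degree $M\to M_{(k)}$ is
bijective for large $k$. So there is an exact sequence
$$0\longrightarrow M\longrightarrow\prod_kM_{(k)}
\xrightarrow{\,1-\mathrm{shift}\,}\prod_kM_{(k)}\longrightarrow0 .$$
Products in $\mathbf V$ are exact, so $\Ext$ commutes with them in the second
variable. Theorem~\ref{miller}(3) gives $\Ext^*_{\mathbf V}(J_n,M)=0$ for
$n\ge1$. By Theorem~\ref{miller}(2), $\Ext^*_{\mathbf{CA}}(J_n,C)=0$ for
$n\ge1$.

Finally, every map $J_0\to C$ is zero, because $\tilde H^*Z$ is locally finite
and $\tilde H^*\Bp$ has no nonzero finite submodule. Theorem~\ref{miller}(1)
completes the proof.
\end{proof}

\section{Describing the $BK$-cellularization of $BG$}

We begin with the cohomology of $\BA F$ for a finite group $F$.

\begin{lemma}\label{finite}
Let $F$ be finite, $S$ a Sylow $p$-subgroup, and $A=\A\cap S$.
\begin{itemize}
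\item[(1)] Restriction identifies $H^*\BA F$ with the kernel of the map
$$H^*B(S/A)\longrightarrow\bigoplus_{g\in F}H^*\BA(S\cap g^{-1}Sg)$$
whose components are the differences between restriction and conjugation.
\item[(2)] The map $B(N_F(A)/A)\simeq\BA N_F(A)\to\BA F$ is a $p$-equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The cochains of $\EA F/F'$, for $F'\le F$, are the $F'$-invariant cochains
of $\EA F$. So $F'\mapsto H^*\BA F'$ is a cohomological Mackey functor, and the
Cartan--Eilenberg stable element formula holds.

(2) Note that $\A\cap N_F(A)=A$. By (1), it suffices to show that every
$F$-conjugation $P\to S$, with $P\le S$, agrees modulo $A$ with an
$N_F(A)$-conjugation $P\to S$. This is a standard fact about quotient fusion
systems (see \cite[\S II.5]{AKO}), and we recall the proof.

Use downward induction on $|P|$. By Alperin's fusion theorem we may assume that
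the conjugating element $g$ lies in $N_F(P)$, and that $N_S(P)$ is Sylow in
$N_F(P)$. If $A\le P$, then $g$ normalizes $\A\cap P=A$. Otherwise
$PN_A(P)>P$. Let $R$ be the kernel of the action of $N_F(P)$ on $P/(P\cap A)$.
Then $S\cap R$ is Sylow in $R$, and it meets $\A$ in $N_A(P)$. By the Frattini
argument, after changing $g$ by an element of $R$ we may assume that $g$
normalizes $PN_A(P)$. The induction hypothesis now applies.
\end{proof}

The next result lets us divide by locally finite normal subgroups.

\begin{proposition}\label{extension}
Let $N\trianglelefteq G$ be locally finite, and let $\pi\colon G\to Q=G/N$ be
the projection. Then $\pi\A$ is strongly closed in $Q$. The natural map from
$\BA N$ to the homotopy fiber of $\BA G\to B_{\pi\A}Q$ is a $p$-equivalence.
\end{proposition}

\begin{proof}
Let $\overline P\le Q$ be a finite $p$-group generated by elements of $\pi\A$.
Lifts in $\A$ of these generators generate a finite group $F$, since
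$\pi^{-1}\overline P$ is locally finite. Let $S$ be Sylow in $F$ and
$A=\A\cap S$. Then $\pi(A)$ is normal in $\pi(S)=\overline P$ and contains a
conjugate of each generator. So $\pi(A)=\overline P$. This shows that $\pi\A$
is strongly closed, and that every $\pi\A$-subgroup has preimage $NP$ for some
$\A$-subgroup $P$.

We claim that $\BA N\to\BA(NP)$ is a $p$-equivalence. By passing to a directed
union we may assume that $F=NP$ is finite. Choose a Sylow subgroup $S\ge P$ of
$F$, and put $A=\A\cap S$ and $M=N_N(A)$. Since $F=NA$, we have $N_F(A)=MA$.
Therefore
$$\BA M\simeq B(M/M\cap A)\simeq B(N_F(A)/A).$$
By Lemma~\ref{finite}(2), the composite $\BA M\to\BA N\to\BA F$ is a
$p$-equivalence. The first map is onto in homology by Lemma~\ref{finite}(1),
because $M$ contains the Sylow subgroup $S\cap N$ of $N$. So both maps are
$p$-equivalences, which proves the claim.

The product $\EA G\times E_{\pi\A}Q$ is a model for $\EA G$. Hence
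$$\BA G\simeq\hocolim_{Q/\overline P}\ \EA G/\pi^{-1}\overline P ,$$
over the orbit category of $\pi\A$-subgroups, whose nerve is $B_{\pi\A}Q$. By
the claim, every map in this diagram is a $p$-equivalence. For such a diagram,
each value maps by a $p$-equivalence to the homotopy fiber of the projection
from the homotopy colimit to the nerve (\cite{MS76}, \cite[\S IV.5]{GJ}). Apply
this to the value at $Q/1$.
\end{proof}

We turn to finite-dimensional actions.

\begin{proposition}\label{dimension}
For all $d$ and $r$ there is a function $\delta$ with the following property.
Suppose that $P/(P\cap\A)$ has sectional rank at most $r$ for every finite
$p$-subgroup $P$ of $G$. Let $E$ be a simplicial $G$-complex of dimension at
most $d$, with locally finite stabilizers and with $E/G$ connected. Then
$X=(E\times\EA G)/G$ is $\delta$-tame.
\end{proposition}

\begin{proof}
After barycentric subdivision, $E$ is a semi-simplicial $G$-set. It is a
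filtered colimit of finitely presented ones of dimension at most $d$. These
have finitely many orbits of simplices. Their stabilizers are finitely
generated subgroups of stabilizers of $E$, hence finite. The homology of $X$
commutes with this colimit, and we may pass to base point components. So we may
assume that $E/G$ is finite and that the stabilizers $G_\sigma$ are finite.

Say that $X$ has \emph{type $(d,r)$} in this situation. We also allow $E$ to be
any $G$-CW complex with these finiteness properties. Then $X^s$ has type
$(sd,sr)$.

\smallskip
\emph{Step 1: $H^*X$ is a finitely generated algebra.} We follow Quillen
\cite{Qui71}. Let $n$ be a power of $p$ divisible by the orders of the Sylow
$p$-subgroups of all the $G_\sigma$. For a $p$-subgroup $P$ of a stabilizer,
take the Chern classes of the $n$-dimensional multiple of the regular
representation of $P/(P\cap\A)$. They are compatible with restriction and
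conjugation. By Lemma~\ref{finite}(1) they define compatible classes
$c_1,\dots,c_n$ in the algebras $H^*\BA G_\sigma$. By Venkov's theorem, each of
these algebras is a finitely generated module over $\F_p[c_1,\dots,c_n]$.

Thus the $c_j$ lie in the $0$-th column of the $E_2$-term of the Leray spectral
sequence of $X\to E/G$, and that term is a finitely generated module over them.
There are only $d+1$ columns, so the classes $c_j^{p^d}$ are permanent cycles.
Hence $H^*X$ is a finitely generated module over a finitely generated
subalgebra. In particular $\Tor_s^{H^*X}(\F_p,\F_p)$ is finite for each $s$.

\smallskip
\emph{Step 2: a uniformity property.} Call a sequence $(M_i)$ of unstable
modules \emph{uniform} if $T\prod_iM_i\to\prod_iTM_i$ is an isomorphism. Both
sides are exact and commute with suspension. So uniform sequences are closed
under kernels, cokernels and extensions, and $(M_i)$ is uniform if and only if
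$(\Sigma M_i)$ is. We show that $(H^*X_i)$ is uniform whenever all the $X_i$
have type $(d,r)$.

Suppose that $M$ and $TM$ have finite type, and that the $V_i$ are vector
spaces in degree $0$. Then $(M\otimes V_i)$ is uniform, because both sides
equal $TM\otimes\prod_iV_i$. By Theorem~\ref{symonds}, it follows that $(M_i)$
is uniform if each $M_i$ is a finite sum of modules $H^*BP$, with $P$ a
$p$-group of sectional rank at most $r$. By Lemma~\ref{finite}(1), the same
holds for finite sums of modules $H^*\BA G_\sigma$.

Now filter $X_i$ by the preimages of the skeleta of $E_i/G_i$. The relative
cohomology at the $k$-th stage is
$\bigoplus_\sigma\Sigma^kH^*\BA(G_i)_\sigma$, summed over the orbits of
$k$-cells. There are only $d+1$ stages, so the long exact sequences show that
$(H^*X_i)$ is uniform.

\smallskip
\emph{Step 3: conclusion.} Fix $s$, and let $(X_i)$ be a sequence of spaces of
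type $(d,r)$. The module $M_i=\Tor_s^{H^*X_i}(\F_p,\F_p)$ is the homology of
$$H^*(X_i^{s+1})\longrightarrow H^*(X_i^s)\longrightarrow H^*(X_i^{s-1}).$$
By Step 2, $(M_i)$ is uniform. By Step 1, each $M_i$ is finite. Hence
$\overline T\prod_iM_i=\prod_i\overline TM_i=0$, and $\prod_iM_i$ is locally
finite.

By Lemma~\ref{products} there is a function $\delta_s$ such that $\Tor_s$, and
hence its dual $\Cotor_s$, is $\delta_s$-tame for every space of type $(d,r)$.
Since $\Cotor_s$ vanishes in internal degrees less than $s$, any $\delta$ with
$\delta(n)\ge\max_{s\le n}\delta_s(n)$ will do.
\end{proof}

The case $d=0$ gives a common bound for finite groups of bounded rank. The
simple groups of Theorem~\ref{class} do not have bounded rank, but a common
bound exists for them too.

\begin{lemma}\label{simple}
There is a function $\delta$, depending only on $p$, such that $\BA L$ is
$\delta$-tame for all pairs $(L,\A)$ of types {\rm(i)--(iv)}.
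\end{lemma}

\begin{proof}
Let $S$ be Sylow in $L$ and $A=\A\cap S$. We first show that in types (i),
(iii) and (iv) the sectional rank of $S$ is bounded, so that
Proposition~\ref{dimension} applies. There are finitely many sporadic groups.
Groups of bounded Lie rank have faithful representations of bounded degree in
their defining characteristic, which is not $p$. So their elementary abelian
$p$-subgroups have bounded rank.

There remain the classical groups of type (i). A Sylow $p$-subgroup $\hat S$ of
the corresponding full linear, unitary, symplectic or orthogonal group is
isomorphic to a Sylow $p$-subgroup of $\Z/p^a\wr\Sigma_m$, for some $a$ and $m$
\cite{Wei55}. The group $L$ is the commutator subgroup of the full group modulo
its center. As $S$ is abelian, $\hat S''$ is central, so $\hat S$ has derived
length at most $3$. This forces $m<p^4$. Then $\hat S$, and its section $S$,
have sectional rank at most $2m<2p^4$.

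For type (ii) we adapt Quillen's weight argument \cite[\S11]{Qui72}. Put $e=2n$
for $U_3(p^n)$ and $e=n$ otherwise, and let $\lambda$ generate
$\F_{p^e}^\times$. The group $S/A$ has a central series with one or two
factors, each the additive group of $\F_{p^e}$. There is an element $h$ of a
Cartan subgroup of $N_L(S)$ that acts on these factors as follows.
\begin{itemize}
\item For $U_3(q)$ there is one factor, and $h$ multiplies it by $\lambda^3$.
Indeed, $\mathrm{diag}(\mu,\mu^{q-1},\mu^{-q})$ multiplies it by $\mu^{2-q}$,
and $\gcd(q-2,q^2-1)$ divides $3$.
\item For $Sz(2^n)$ there is one factor, and $h$ multiplies it by $\lambda$.
\item For ${}^2G_2(3^n)$, $h$ multiplies $S/S'$ by $\lambda$ and $S'/Z(S)$ by
$\lambda^{1+\theta}$, where $\theta=3^{(n+1)/2}$.
\end{itemize}
In each case the multiplier is $\lambda^c$, with $c$ a sum of at most three
powers of $p$. The eigenvalues of $h$ on the factor are the $\lambda^{cp^i}$.
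By the Lyndon--Hochschild--Serre spectral sequence, for $j>0$ every eigenvalue
of $h$ on $H_jB(S/A)$ has the form $\lambda^u$, with $u$ a nonempty sum of at
most $3j$ powers of $p$.

A nonempty sum of powers of $p$ that is divisible by $p^e-1$ has at least $e$
terms. So $1$ is not an eigenvalue when $0<3j<e$, and Lemma~\ref{finite}(1)
gives $H_j\BA L=0$ in this range. Therefore, in any fixed positive internal
degree, $\Cotor$ vanishes for all but finitely many pairs of type (ii). Each
pair is tame by Proposition~\ref{dimension}. So there is a common $\delta$.
\end{proof}

\begin{proposition}\label{locfin}
There is a function $\delta$, depending only on $p$, such that $\BA G$ is
$\delta$-tame whenever $G$ is locally finite and generated by $\A$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{simple}. The group $G$ is a directed union of
finite groups $F$ generated by $\A\cap F$, so it suffices to treat such an $F$.
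We use the notation of Theorem~\ref{class}.

By Lemma~\ref{finite}(1), $\BA O$ is mod $p$ acyclic. If $O=F$ we are done.
Otherwise, Proposition~\ref{extension} shows that
$\BA F\to B_{\overline\A}\overline F$ is a $p$-equivalence.

Apply the same proposition to $L\trianglelefteq\overline F$. The base of the
fibration is simply connected, since the image of $\A$ generates
$\overline F/L$. It is mod $p$ acyclic, since that image contains all the
$p$-elements. Hence
$$\prod_{i=1}^kB_{\A_i}L_i\simeq B_{\overline\A}L\longrightarrow
B_{\overline\A}\overline F$$
is a $p$-equivalence. The product is $\delta$-tame, whatever the value of $k$.
\end{proof}

The subgroup $N$ in Theorem A need not be generated by elements of $\A$. The
following lemma deals with the rest of it.

\begin{lemma}\label{central}
Suppose that $G=\gp\A$, and that $N\trianglelefteq G$ is locally finite with
$\A\cap N=\{1\}$. Then $N/O_{p'}(N)$ is central in $G/O_{p'}(N)$.
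\end{lemma}

\begin{proof}
For an $\A$-subgroup $P$, the group $[N,P]$ is normal in $N$. It suffices to
show that it has no elements of order $p$. For this we may replace $N$ by a
finite $P$-invariant subgroup.

Put $F=\gp{\A\cap NP}$ and $N_0=F\cap N$. Then $[N,P]\le N_0$, and $F/N_0$ is a
$p$-group. Apply Theorem~\ref{class} to $F$, and suppose that $O\ne F$. The
perfect group $L_1$ lies in $N_0O/O$, so there is an element $x\in\A\cap N_0O$
outside $O$. A Sylow $p$-subgroup $S$ of $N_0O$ containing $x$ equals
$(S\cap N_0)(S\cap O)$. Write $x=yz$ accordingly. Then $z\in\A$, so
$y=xz^{-1}\in\A\cap N=\{1\}$. This gives $x\in O$, a contradiction.

So $O=F$. Every $p$-element of $N_0$ therefore lies in $\A$, and is trivial.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ have a locally finite normal subgroup $N$ satisfying {\rm(a)} and
{\rm(b)} of Theorem~A. Then $\BA G$ is $\Sigma\Bp$-null for every strongly
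closed subset $\A$. In particular, for $\A=\A_K(G)$ the space $\CW_{BK}BG$ is
the homotopy fiber of $BG\to\BA G$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{reduction}. The
hypotheses pass to subgroups, and a space is $\Sigma\Bp$-null if its universal
cover is. So we may assume that $G=\gp\A$. Call a quotient of $G$ by a normal
subgroup contained in $N$ \emph{good} if its orbit space, formed with the image
of $\A$, is $\Sigma\Bp$-null. All these orbit spaces are simply connected.

First, $Q=G/N$ is good. Let $\overline\A$ be the image of $\A$ in $Q$, and let
$E$ be the complex in (a). By Smith theory, $E/P$ is mod $p$ acyclic for every
finite $p$-subgroup $P$ of $Q$ \cite[Chapter III]{Bre72}. Induction over the
cells of $E_{\overline\A}Q$ shows that
$$(E\times E_{\overline\A}Q)/Q\longrightarrow B_{\overline\A}Q$$
is a $p$-equivalence. By (b), the finite $p$-subgroups of $Q$ have bounded
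sectional rank. Propositions~\ref{dimension} and \ref{criterion} show that $Q$
is good.

Next we record an inductive step. Let $G'$ be one of our quotients, with
strongly closed subset $\A'$, and let $M\trianglelefteq G'$ lie in the image of
$N$. Suppose that $G'/M$ is good, and that $B_{\A'}M$ is $p$-equivalent to a
nilpotent $\Sigma\Bp$-null space $Z$. Then $G'$ is good. Indeed, the homotopy
fiber $\Phi$ in Proposition~\ref{extension} is connected and nilpotent, being
the fiber of a map of simply connected spaces. That proposition gives
$\Phi^\wedge_p\simeq Z^\wedge_p$. By Theorem~\ref{miller}(1), $\Phi$ is
$\Sigma\Bp$-null, and so the total space is too.

Put $N_1=\gp{\A\cap N}$, and define $N_2$ by $N_2/N_1=O_{p'}(N/N_1)$. Both
subgroups are normal in $G$. The image of $\A$ meets $N/N_1$ and $N/N_2$
trivially. We apply the inductive step three times.
\begin{itemize}
\item By Lemma~\ref{central}, $N/N_2$ is abelian. Taking $Z=B(N/N_2)$ shows
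that $G/N_2$ is good.
\item The space $B(N_2/N_1)$ is mod $p$ acyclic. Taking $Z$ to be a point shows
that $G/N_1$ is good.
\item The space $Z=\BA N_1$ is simply connected, and it is $\Sigma\Bp$-null by
Propositions~\ref{locfin} and \ref{criterion}. So $G$ is good.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor}
Let $G$ and $\A$ be as in Theorem~A.
\begin{itemize}
\item[(1)] For $n\ge2$ we have $\pi_n\CW_{BK}BG\cong\pi_{n+1}\BA G$. The group
$\pi_1\CW_{BK}BG$ is a central extension of $\gp\A$ by $H_2(\BA\gp\A;\Z)$.
\item[(2)] The space $BG$ is $BK$-cellular if and only if $\BA G$ is
contractible.
\item[(3)] If $G$ is locally finite, then
$\CW_{BK}BG\simeq\hocolim_F\CW_{BK}BF$, where $F$ runs over the finite
subgroups of $G$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from the homotopy exact sequence and the Hurewicz
theorem. For (3), the union of the sets $\A_K(F)$ is strongly closed in $G$, so
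it equals $\A_K(G)$. Thus $BG\to\BA G$ is the filtered colimit of the maps
$BF\to B_{\A_K(F)}F$. Homotopy fibers commute with filtered homotopy colimits.
\end{proof}

\section{Examples}\label{examples}

Throughout this section $K=\Z/p$ and $\A=\A_K(G)$. We first apply Theorem~A,
and then prove Theorem~B.

\subsection{Finite and locally finite groups}

Let $G$ be finite and generated by elements of order $p$. Then $\BA G$ is
simply connected with finite reduced integral homology groups, so it is the
product of its completions. For $q\ne p$ its $q$-completion is $BG^\wedge_q$.
By Proposition~\ref{extension} and Lemma~\ref{finite}(2), its $p$-completion is
$B(N_{\overline G}(\overline A)/\overline A)^\wedge_p$. This recovers
\eqref{FF}.

Now let $G=\bigoplus_{i\in I}G_i$ be a restricted product of arbitrary finite
groups. Cellularization commutes with finite products \cite{Far95}. So by
Corollary~\ref{cor}(3), $\CW_{\Bp}BG$ is the weak product of the spaces
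$\CW_{\Bp}BG_i$.

\subsection{Fuchsian groups}

For $k\ge3$, let
$$G=\gp{\,x_1,\dots,x_k,y\mid x_i^p=y^{p^2}=x_1\cdots x_ky=1\,}.$$
This group is generated by elements of order $p$. It acts properly on the
hyperbolic plane $E$, and $E/G$ is a sphere with $k+1$ cone points. Its finite
subgroups are cyclic, so $\A=\{x:x^p=1\}$.

The model $E\times\EA G$ shows that $\BA G$ is obtained from $\Bp$ by attaching
a $2$-cell along a generator of the fundamental group. This is the Borel
construction of the circle action on $S^3$ with weights $1$ and $p$. Hence
$$\pi_n\CW_{\Bp}BG\cong\pi_{n+1}S^3\qquad(n\ge2),$$
and $\pi_1\CW_{\Bp}BG$ is a central extension of $G$ by $\Z$.

\subsection{Wreath products: proof of Theorem B(1)}

Both counterexamples rest on the following observation. Suppose that the fiber
$\Phi$ of $BG\to\BA G$ is equivalent to $\CW_{\Bp}BG$. Then $\map_*(\Bp,\Phi)$
is homotopically discrete, as is $\map_*(\Bp,BG)$. So
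$\pi_t\map_*(\Bp,\BA G)=0$ for $t\ge2$. It therefore suffices to find a
homotopy retract $Z$ of $\BA G$ with $\pi_t\map_*(\Bp,Z)\ne0$ for some $t\ge2$.

The first construction is inspired by Leary and Nucinkis \cite{LN01}. Let $Z$
be a topological abelian group of type $K(\Z/p,3)$, so that
$\pi_2\map_*(\Bp,Z)=\Z/p$. Maunder's form of the Kan--Thurston theorem
\cite{Mau81} gives a group $M$ and an integral homology equivalence
$u\colon BM\to Z$. The group $M$ is a filtered colimit of fundamental groups of
finite aspherical complexes, so it is torsion-free. It is perfect, and
$BM^+\simeq Z$.

Let $G=M\wr\Z/p$. Every nontrivial finite subgroup of $G$ is conjugate to the
standard $\Z/p$. The conjugates of this subgroup generate $G$, because $M$ is
perfect. The $G$-space $(EM)^p$ has finite stabilizers, and the fixed set of
$\Z/p$ is the diagonal. So it is a model for $\EA G$, and $\BA G$ is the simply
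connected space $(BM)^p/(\Z/p)$.

The inclusion of the first factor $BM\to\BA G$ extends over $BM^+$. Its
composite with the map
$$\BA G\longrightarrow Z,\qquad[b_1,\dots,b_p]\longmapsto\sum_iu(b_i)$$
is $u$. So the composite $BM^+\to\BA G\to Z$ is an equivalence, and $Z$ is a
homotopy retract of $\BA G$. \qed

\subsection{Amalgams: proof of Theorem B(2)}

Choose a prime $q\equiv1\pmod p$, and put $M=\bigcup_nSL_n(\F_q)$. The space
$Z=BM^+$ is the universal cover of the homotopy fiber of
$\psi^q-1\colon BU\to BU$ \cite{Qui72}. By Atiyah's completion theorem,
$\pi_4\map_*(\Bp,BU)\cong\Z_p^{p-1}$, where $\Z_p$ denotes the $p$-adic
integers. The operation $\psi^q$ acts on this group as multiplication by $q^2$,
since it is the identity on the representation ring of $\Z/p$. So $\psi^q-1$
has nonzero cokernel, and $\pi_3\map_*(\Bp,Z)\ne0$.

Write $M=F/R$ with $F$ a countable free group, and put
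$$\Gamma=F/[R,R]R^p,\qquad\Omega=R/[R,R]R^p .$$
Then $\Gamma$ is countable and locally finite. Every element $x\in\Gamma$ of
order $p$ lies in $\Omega$. Otherwise, let $F_1\le F$ be the preimage of
$\gp x\Omega$. As $F_1$ is free, the map $F_1\to F_1/R\cong\Z/p$ lifts to
$\Z/p^2$. The lift kills $[R,R]R^p$ and sends $x$ to an element of order $p^2$,
which is impossible.

Now form the free product $\Gamma*\gp c$, with $c$ of order $p$. For each
$\gamma\in\Gamma\setminus\{1\}$, amalgamate it with a copy of
$\gp{a_\gamma}*\gp{b_\gamma}=\Z/p*\Z/p$, by identifying the elements $c\gamma$
and $a_\gamma b_\gamma$ of infinite order. The resulting group $G$ is generated
by the elements $c$, $a_\gamma$ and $b_\gamma$, all of order $p$.

Each vertex group of this tree of groups acts on a tree with finite
stabilizers, and the edge groups are infinite cyclic. So $G$ acts with finite
stabilizers on a contractible $2$-dimensional complex.

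Every finite subgroup of $G$ is conjugate into $\Gamma$ or has order at most
$p$. Hence $\A=\{x:x^p=1\}$, and $\A\cap\Gamma=\Omega$. A model for $\EA G$ is
the tree of spaces built from models for the vertex and edge groups. We have
$$\BA(\Gamma*\gp c)\simeq BM,\qquad\BA(\Z/p*\Z/p)\simeq *,\qquad
\BA\Z\simeq S^1 .$$
So $\BA G$ is obtained from $BM$ by attaching one $2$-cell along the image of
each $\gamma$. It is simply connected, so $BM\to\BA G$ extends over $BM^+$.
Conversely, $BM\to BM^+$ extends over the $2$-cells. The composite
$BM^+\to\BA G\to BM^+$ is a homology equivalence, so $Z$ is a homotopy retract
of $\BA G$. \qed

\medskip

We end with two questions that are not settled here. First, we have not
determined the cellularization of the completion $BG^\wedge_p$ for infinite
$G$, where there may be maps from $BK$ that do not come from homomorphisms.
Second, our reduction uses that $K$ is a $p$-group. It would be interesting to
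know $\CW_{BK}BG$ when $K$ is a perfect finite group, even for finite $G$.

\end{document}
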